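\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem*{thm}{Theorem}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Pairing for Arbitrary Polynomials]{Pairing of Zeros and Critical Points for Arbitrary Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{section}{-1}

\begin{abstract}
The zeros and critical points of many random polynomials of degree $N$ form pairs about $N^{-1}$ apart. We prove that the zeros need not be random. Place any $N$ zeros on the Riemann sphere and a pole of order $N$ at a point $a$. On average over $a$, all but $C/r$ critical points can be matched with distinct zeros within distance $r$, where $C$ is an absolute constant. The poles for which pairing at scale $N^{-1}$ fails obey a defect relation: over any separated set of poles, the fractions of unpaired critical points add up to at most $2+\ep$. Both results are sharp. For the ordinary derivative, we show that the only obstruction to pairing is the presence of critical points far from every zero. We also prove pairing for Coulomb gases and for the Kac and Shiffman--Zelditch ensembles.
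\end{abstract}
\maketitle

\section{Introduction}
The polynomial $z^N-1$ is the standard example of one whose critical points are nowhere near its zeros. Random polynomials behave in the opposite way: a typical zero has its own critical point at distance about $N^{-1}$. Hanin \cite{H3} explained this by electrostatics on the Riemann sphere $S^2$, with the pole of order $N$ at $\infty$ acting as a large negative charge. Let us keep the zeros of $z^N-1$ in place and move the pole to another point $a$. The critical points become the solutions of $az^{N-1}=1$. For each $a\neq0,\infty$ they are equally spaced on a circle within $O(N^{-1})$ of the unit circle, so they do pair with the zeros. Is this an accident of symmetry? Do the zeros have to be random, or well spaced, at all? For how many positions of the pole can pairing fail?

This article answers these questions for all polynomials. Theorem \ref{T:avg} shows that every configuration of zeros is paired at scale $N^{-1}$ for most poles. Theorem \ref{T:defect}, the main result, shows that the total failure over all poles is at most what occurs for $z^N-1$, namely two poles' worth. Theorem \ref{T:fixed} characterizes pairing for a given pole. The heuristic behind them is in \S\ref{S:electro}.

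Two classical theorems give some context. The critical points for the pole $a$ are the zeros of the polar derivative $Np+(a-z)p'$, and the Gauss--Lucas theorem for them reads as follows \cite{M}.

\begin{thm}[Laguerre]
A closed disk on $S^2$ that contains all zeros of $p$, but not $a$, contains all zeros of the polar derivative at $a$.
\end{thm}

Our main result has the form of a theorem from value distribution theory \cite{Hay}.

\begin{thm}[Nevanlinna]
The deficiencies of a transcendental meromorphic function on $\C$ satisfy $\sum_{a\in S^2}\delta(a)\le2$.
\end{thm}

Pairing was predicted by Dennis--Hannay \cite{DH} and proved by Hanin for Gaussian ensembles \cite{H1,H2} and for independent zeros \cite{H3}. For independent zeros with a regular density, Kabluchko--Seidel \cite{KS} and O'Rourke--Williams \cite{OW} found the fluctuations of the paired critical point. The latter authors also bounded the Wasserstein distance between zeros and critical points by $N^{-1}(\log N)^9\max|\xi_j|$. Feng \cite{F} recently found the limiting law of the pairing distance for $SU(2)$ polynomials. The deterministic pairing theorems that we know of \cite{OW,St} concern zeros that are well separated from the others. All of these results need pairs to be much tighter than the spacing between zeros. As noted in \cite{H3,F}, this already excludes Kac polynomials. Our deterministic theorems assume nothing about spacing.

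There is also a literature on the macroscopic question of whether zeros and critical points have the same limiting distribution. Kabluchko \cite{K} proved that they do for independent zeros, and Byun--Lee--Reddy \cite{BLR} treated Coulomb gases. The closest deterministic work is that of Totik \cite{T}, who showed that the two limits agree away from the inner boundary of the support and that counterexamples are unstable. These results do not reach the scale $N^{-1}$.

\section{Acknowledgements}
The electrostatic picture on $S^2$, and the questions treated in Theorem \ref{T:random}, come from \cite{H3}. Several tools are also borrowed. Sodin--Tsirelson \cite{ST} used the marriage theorem to turn bounds on a potential into a matching. The counting of univalent inverse branches in \S\ref{S:pf2} follows Lyubich \cite{L} and Freire--Lopes--Ma\~n\'e \cite{FLM}. The map $z-Np/p'$ is a classical covariant, used in dynamics by Doyle--McMullen \cite{DM}. Comparing Riesz measures through a maximum of subharmonic functions, as in \S\ref{S:pf3}, is the idea behind the lemmas of de la Vall\'ee Poussin and Grishin; compare Eremenko--Sodin \cite{ES}.

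\section{Electrostatics with a Movable Pole}\label{S:electro}
This section is heuristic. Put unit charges at $\xi_1,\dots,\xi_N$ and a charge $-N$ at $a$. The critical points are the equilibria, that is, the solutions of
\[
f(z)=\frac1{z-a},\qquad\text{where}\quad f(z)=\frac1N\sum_j\frac1{z-\xi_j}.
\]
Suppose that near a zero $\xi$ the other zeros contribute a nearly constant amount $F$ to $f$. Then there is an equilibrium at distance $N^{-1}|F-(\xi-a)^{-1}|^{-1}$ from $\xi$. In earlier work, randomness of the zeros serves to compute $F$. But its value hardly matters: whatever $F$ is, few positions of the pole cancel it.

The difficulty is that an arbitrary configuration may cluster at every scale, so that the field is not nearly constant. Its variation is governed by $f'$, which is a singular integral of a probability measure. The Calder\'on--Zygmund theorem therefore bounds the area of $\{|f'|>t\}$ by $C/t$, wherever the zeros are. This will imply that, in a grid of mesh $r$, only about $1/r$ squares cause trouble, and that each costs about one pair.

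To study individual poles, solve the equilibrium equation for $a$. This gives $a=\rho(z)$, where $\rho=z-1/f$ is a rational map of degree less than $N$. As $a$ moves, the critical points move along the sheets of $\rho^{-1}$. Many of them can leave their zeros as the pole approaches $a_0$ only if many sheets are joined together near $a_0$. Since $\rho$ has fewer than $2N$ branch points, we are led to the constant $2$.

\section{Main Results}
Let $d$ be geodesic distance on the unit sphere $S^2=\C\cup\{\infty\}$ and let $A$ be area measure, normalized to have mass one. We write $\E_a$ for the average over $a$ with respect to $A$. Points are counted with multiplicity. The letters $C,c$ denote positive constants, which are absolute except in Theorem \ref{T:random} and its proof.

\begin{definition}
Let $Z$ be a collection of $N$ points of $S^2$, not all equal, and let $p$ be a polynomial whose zeros are the finite points of $Z$. For $a\in\C$, let $W_a$ be the $N-1$ zeros on $S^2$ of $Np+(a-z)p'$, viewed as a polynomial of degree at most $N-1$. Let $W_\infty$ be those of $p'$.

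Let $U(a,r)$ be the least number of points of $W_a$ left over when points of $W_a$ are matched one-to-one with points of $Z$ at distance at most $r$. Let $T(a)$ be the minimum of $\sum_{w\in W_a}d(w,\sigma(w))$ over injections $\sigma:W_a\to Z$.
\end{definition}

The assignment $(Z,a)\mapsto W_a$ commutes with M\"obius transformations \cite{M}. So moving the pole is the same as rotating the zeros and then taking the ordinary derivative.

\begin{Thm}[Pairing for a Typical Pole]\label{T:avg}
For every $N\ge2$, every $Z$ and every $r>0$,
\[
\E_a\,U(a,r)\le \frac Cr\qquad\text{and}\qquad \E_a\,T(a)\le C\log N .
\]
\end{Thm}

With $r=R/N$, the average fraction of unpaired critical points is at most $C/R$. If $Z$ is random and its law is invariant under rotations of $S^2$, then the same bounds hold for $\E\,U(\infty,r)$ and $\E\,T(\infty)$, whatever the correlations between the zeros.

\begin{remark}
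The order $1/r$ is sharp. Let $k\ge2$ divide $N$ and take $p=(z^k-1)^{N/k}$. Then $W_a$ contains the $k-1$ solutions of $az^{k-1}=1$. When $|\log|a||\ge1$, these are farther than $c/k$ from $Z$. Hence $\E_aU(a,c/k)\ge ck$.
\end{remark}

\begin{Thm}[Defect Relation]\label{T:defect}
Let $\ep,\eta\in(0,1)$ and put $R=C\ep^{-9}\eta^{-20}$. For every $N\geq 2$, every $Z$, and every set $\mathcal A\subset S^2$ of poles at mutual distance at least $\eta$,
\[
\sum_{a\in\mathcal A}U(a,R/N)\le(2+\ep)N .
\]
\end{Thm}

The constant $2$ cannot be lowered, since $U(0,1)=U(\infty,1)=N-1$ for $p=z^N-1$. For a sequence of configurations with $N\to\infty$, define the \emph{defect} of a pole by
\[
\delta(a)=\lim_{R\to\infty}\limsup_{N\to\infty}\frac{U(a,R/N)}N .
\]
Thus $\delta(a)=0$ means that pairing holds at scale $N^{-1}$.

\begin{Cor}\label{C:defect}
(i) With $R$ as above, the set of poles for which $U(a,R/N)>\ep N$ is covered by fewer than $3/\ep$ disks of radius $\eta$.

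(ii) Every sequence of configurations with $N\to\infty$ has a subsequence along which
\[
\sum_{a\in S^2}\delta(a)\le2 .
\]
Along it, pairing holds at scale $N^{-1}$ for all but countably many poles.
\end{Cor}

\subsection{The ordinary derivative}
Theorem \ref{T:defect} does not say which poles are exceptional. The next result gives a criterion for a given pole, which we place at $\infty$. Distances in this subsection are Euclidean.

\begin{Thm}[The Only Obstruction to Pairing]\label{T:fixed}
Let $p$ be any polynomial of degree $N\geq 2$, and let $s>0$ and $L\ge2$. Among the critical points of $p$ that lie within distance $s$ of a zero, all but at most $CN/\sqrt{\log L}$ can be matched with distinct zeros at distance at most $Ls$.
\end{Thm}

A critical point far from every zero obviously cannot be paired. By Theorem \ref{T:fixed} nothing else goes wrong, at any scale. For a sequence of polynomials, pairing holds at scale $N^{-1}$ if and only if, for each $\ep>0$, there is an $R$ such that eventually all but $\ep N$ critical points are within $R/N$ of the zero set.

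Finally, \cite{H3} raises the question of pairing for Coulomb gases, and for the Kac polynomials and their generalization by Shiffman--Zelditch \cite{SZ}. The ordinary derivative gives pairing in these cases.

\begin{Thm}[Dependent Zeros]\label{T:random}
(a) Let $\beta>0$. Let $V\in C^2(\C)$ be real, with bounded second derivatives and $\liminf_{z\to\infty}V(z)/\log|z|>1$. Let the zeros of $p$ have joint density proportional to
\[
\prod_{i<j}|\xi_i-\xi_j|^\beta\, e^{-\beta N\sum_jV(\xi_j)} .
\]
For each $\ep>0$ there is $K$ such that, for all large $N$, the following has probability at least $1-\ep$. The disk $|z-\xi_1|<K^{-1}N^{-1/2}$ contains no other zero and exactly one critical point $w$, and
\[
\Big|w-\xi_1+\frac1{2N\,\partial V(\xi_1)}\Big|\le KN^{-3/2}.
\]

(b) Let $\Gamma$ be an analytic Jordan curve, with a weight bounded above and below by positive constants. Let $p=\sum_{j=0}^Na_jP_j$, where the $P_j$ are the orthonormal polynomials for weighted arclength and the $a_j$ are independent standard complex Gaussians. For each $R\ge2$ and all large $N$, the zeros can be matched with distinct critical points within distance $R/N$, leaving at most $CN(\log R)/R$ of them unmatched in expectation.
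\end{Thm}

Kac polynomials are the case of the unit circle in (b). Part (a) with $\beta=2$ and $V=|z|^2/2$, together with the circular law, gives the complex Ginibre case of the first conjecture in \cite{KS}. We do not claim that the rates $\log N$ in Theorem \ref{T:avg} and $1/\sqrt{\log L}$ in Theorem \ref{T:fixed} are optimal.

\section{Proof of Theorem \ref{T:avg}}\label{S:pf1}
We write $Y^{(r)}$ for the closed $r$-neighborhood of a set $Y$, and $D(x,r)$ for an open disk. Planar integrals are with respect to Lebesgue measure. We set out the three ingredients first.

\subsection*{Step 1} We replace matchings by test functions. Let $W,Z$ be finite collections of points. By the deficiency form of Hall's marriage theorem, the least number of points of $W$ left over in a matching with $Z$ at distance at most $r$ equals
\begin{equation}\label{E:hall}
\max_{Y\subseteq W}\big(\#Y-\#(Z\cap Y^{(r)})\big).
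\end{equation}
A \emph{cutoff for $Y$ at scale $r$} is a smooth function $0\le g\le1$, equal to $1$ on $Y$ and supported in $Y^{(r)}$, with $|\nabla^kg|\le Cr^{-k}$ for $k=1,2$. One is obtained by mollifying the indicator of $Y^{(r/2)}$. The expression in \eqref{E:hall} is at most $\sum_Wg-\sum_Zg$. If $h$ is a meromorphic function with divisor $W-Z$ and $g$ has compact support in $\C$, then
\begin{equation}\label{E:green}
\sum_Wg-\sum_Zg=\frac1{2\pi}\int\log|h|\,\Delta g .
\end{equation}
To localize, we use a partition of unity $(\chi_x)_{x\in r\mathbb Z^2}$ with $\chi_x\ge0$ supported in $D(x,r)$ and $|\nabla^k\chi_x|\le Cr^{-k}$ for $k=1,2$.

\subsection*{Step 2} We split the field into near and far parts. Let $f=\sum_jc_j/(z-\xi_j)$ be a finite sum with $c_j>0$ and $\sum c_j\le M$. For $x\in r\mathbb Z^2$ put
\[
m_x=\sum_{|\xi_j-x|\le4r}c_j,\qquad f_x(z)=\sum_{|\xi_j-x|>4r}\frac{c_j}{z-\xi_j},\qquad \omega_x=2r\sup_{D(x,2r)}|f_x'| .
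\]
Then $|f_x-f_x(x)|\le\omega_x$ on $D(x,2r)$, and
\begin{equation}\label{E:near}
\int_{D(x,r)}|f-f_x|\le2\pi r\,m_x,\qquad \sum_xm_x\le CM .
\end{equation}

\begin{Lem}\label{L:weak}
For every $t>0$, the set $\{|f'|>t\}$ has Lebesgue measure at most $CM/t$, and
\[
\#\{x\in r\mathbb Z^2:\omega_x>t\}\le \frac{CM}{rt}.
\]
\end{Lem}

\subsection*{Step 3} We average over the pole. Put $\alpha=(1,a)/\sqrt{1+|a|^2}$. For $X\in\C^2\setminus\{0\}$ write $\alpha\cdot X=\alpha_1X_1+\alpha_2X_2$. When $a$ has law $A$, the variable $|\alpha\cdot X|^2/|X|^2$ is uniform on $[0,1]$. Hence
\begin{equation}\label{E:avg}
\E_a\log|\alpha\cdot X|=\log|X|-\tfrac12,\qquad \E_a|\alpha\cdot X|^{-1}=2/|X| .
\end{equation}
Since $|\log s-\log t|\le|s-t|(s^{-1}+t^{-1})$, it follows that
\begin{equation}\label{E:lip}
\E_a\big|\log|\alpha\cdot X|-\log|\alpha\cdot \widetilde X|\big|\le2|X-\widetilde X|\big(|X|^{-1}+|\widetilde X|^{-1}\big).
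\end{equation}

\begin{proof}[Proof of Lemma \ref{L:weak}]
The Beurling transform $\mathcal Bh(z)=-\pi^{-1}\,\mathrm{p.v.}\!\int h(\zeta)(z-\zeta)^{-2}$ is of weak type $(1,1)$: the set $\{|\mathcal Bh|>t\}$ has measure at most $C\|h\|_1/t$ \cite[Ch.~II]{S}. Let $h$ be obtained by spreading each mass $c_j$ uniformly over a small disk centered at $\xi_j$. Outside these disks $\pi\mathcal Bh=f'$. Shrinking the disks gives the first claim.

For the second, rescale so that $r=1$. Let $P_x=\sum_jc_j(1+|\xi_j-x|)^{-3}$. Then $\sum_xP_x\le CM$, $m_x\le CP_x$, and $|f_x''|\le CP_x$ on $D(x,2)$. Fix a small $c>0$. At most $CM/t$ points $x$ have $P_x>ct$. Suppose instead that $P_x\le ct$ and $\omega_x>t$. Then $|f_x'|\ge t/4$ throughout $D(x,2)$. By the first claim, $|f'-f_x'|\geq t/8$ only on a set of measure at most $Cm_x/t\le1/2$. So $|f'|>t/8$ on at least half of the unit square centered at $x$. By the first claim again, there are at most $CM/t$ such $x$.
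\end{proof}

We now prove the bound on $U$. Since $U(a,r)$ is nonincreasing in $r$ and vanishes for $r\ge\pi$, we may assume $r\le1/3$. Write $\Lambda_a(g)=\sum_{W_a}g-\sum_Zg$. By Step 1, $U(a,r)\le\sup_g\Lambda_a(g)$, where $g$ ranges over cutoffs at scale $r$ on $S^2$. Fix a smooth partition of unity on $S^2$ subordinate to $\{|z|<2\}$ and $\{|z|>1/2\}$. The rotation $z\mapsto1/z$ exchanges these sets. It is therefore enough to bound $\E_a\sup_g|\Lambda_a(g)|$ over functions $g$ supported in $\{|z|<2\}$ with $|\nabla^kg|\le Cr^{-k}$ for $k=0,1,2$.

Apply Step 2 to $f=p'/(Np)$, with $M=1$, and set
\[
X=(1-zf,\ f),\qquad X_x=(1-zf_x,\ f_x).
\]
The function $\alpha\cdot X$ is a constant multiple of $(Np+(a-z)p')/p$, so its divisor in $\C$ is $W_a-Z$. For $|z|\le3$ we have
\begin{equation}\label{E:X}
|X|\ge c(1+|f|),\qquad |X_x|\ge c(1+|f_x|),\qquad |X-X_x|\le C|f-f_x| .
\end{equation}
Only the $O(r^{-2})$ points $x$ with $|x|\le2+r$ are relevant. Let $n_x(a)$ be the number of zeros in $D(x,r)$ of the holomorphic function $\alpha\cdot X_x$. Applying \eqref{E:green} to $g\chi_x$, once with $h=\alpha\cdot X$ and once with $h=\alpha\cdot X_x$, gives
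\begin{equation}\label{E:local}
|\Lambda_a(g)|\le C\sum_x\Big(r^{-2}\int_{D(x,r)}\big|\log|\alpha\cdot X|-\log|\alpha\cdot X_x|\big|+n_x(a)\Big).
\end{equation}
The right side does not depend on $g$. By \eqref{E:lip}, \eqref{E:X} and \eqref{E:near}, the first terms contribute at most $C\sum_xm_x/r\le C/r$ on average.

Let $\langle\cdot\rangle$ denote the mean over the circle $|z-x|=2r$. We use Jensen's formula, then \eqref{E:avg}, then concavity of the logarithm and the mean value property $\langle X_x\rangle=X_x(x)$. This gives
\[
(\log2)\,\E_an_x\le\big\langle\log|X_x|\big\rangle-\log|X_x(x)|\le\frac12\log\Big(1+\frac{\langle|X_x-X_x(x)|^2\rangle}{|X_x(x)|^2}\Big).
\]
On this circle $|X_x-X_x(x)|\le C\omega_x+2r|f_x(x)|$. By \eqref{E:X}, therefore, $\E_an_x\le Cr^2+C\log(1+\omega_x^2)$. Finally, Lemma \ref{L:weak} gives
\[
\sum_x\log(1+\omega_x^2)=\int_0^\infty\frac{2t}{1+t^2}\,\#\{x:\omega_x>t\}\,dt\le\frac Cr .
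\]
This proves $\E_aU(a,r)\le C/r$.

To bound $T$, add any fixed point $a_0$ to $W_a$. By Kantorovich duality, $T(a)\le\sup_g\Lambda_a(g)$, where $g$ ranges over $1$-Lipschitz functions vanishing at $a_0$. Using the same two charts and integrating by parts in \eqref{E:green}, it suffices to bound
\[
\E_a\int_{|z|<2}\frac{|\alpha\cdot X'|}{|\alpha\cdot X|}\le2\int_{|z|<2}\frac{|X'|}{|X|}\le C\int_{|z|<2}(1+G),\qquad G=\frac{|f'|}{1+|f|}.
\]
We have $G\le|f'|$. Also $G\le|p''/p'-p'/p|$, and $p''/p'-p'/p$ is a sum of at most $2N$ terms $\pm(z-\zeta)^{-1}$. So the norm of $G$ in $L^{3/2}(|z|<2)$ is at most $CN$. The set $\{|z|<2:G>t\}$ thus has measure at most $C\min\{1,\,t^{-1},\,(N/t)^{3/2}\}$. Integrating in $t$ gives $C\log N$. \qed

\section{Proof of Theorem \ref{T:defect}}\label{S:pf2}
In this section disks and lengths are spherical. Let $n\geq2$ be the number of distinct points of $Z$, and let $Z_0$ be obtained from $Z$ by lowering each multiplicity by one. The common zeros of $Np-zp'$ and $p'$ are exactly $Z_0$. This is immediate in $\C$, and follows at $\infty$ by rotation. Hence $\rho=z-Np/p'$ is a rational map of degree $n-1$, and
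\begin{equation}\label{E:W}
W_a=Z_0+\rho^{-1}(a)\qquad\text{for every }a\in S^2 .
\end{equation}
For $E\subset S^2$, let $B(E)$ be the number of critical points of $\rho$ whose images lie in $E$. The Riemann--Hurwitz formula gives $B(S^2)\le2N$. It also shows that, if $D$ is a disk, a component of $\rho^{-1}(D)$ of degree $m$ contains at least $m-1$ critical points of $\rho$. We will prove the following bound for a single pole.

\begin{Prop}\label{P:branch}
For $\ep,\eta\in(0,1)$, $a\in S^2$ and $R\ge C\ep^{-9}\eta^{-2}$,
\[
U(a,R/N)\le(1+\ep)B(D(a,\eta))+\ep N .
\]
\end{Prop}

This implies Theorem \ref{T:defect}. Indeed, the disks $D(a,\eta/2)$, $a\in\mathcal A$, are disjoint, and there are at most $C\eta^{-2}$ of them. Apply the proposition with $\eta/2$ and $c\ep\eta^2$ in place of $\eta$ and $\ep$, and sum over $a$.

Part (i) of Corollary \ref{C:defect} follows by applying the theorem to a maximal $\eta$-separated subset of the poles in question. For (ii), pass to a subsequence along which $B/N$ converges weakly to a measure $b$. Its mass is at most $2$. The proposition gives $\delta(a)\le(1+\ep)b(\overline{D(a,\eta)})+\ep$ for all $\ep,\eta$. Hence $\delta(a)\le b(\{a\})$.

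To prove the proposition, we surround $a$ by a circle whose preimage consists mostly of short arcs. We then compare $a$ with a typical pole inside the circle. Set
\[
K=\lceil1/\ep\rceil,\qquad \tau=c_0\ep^2\eta,\qquad r=C_0\ep^{-6}\eta^{-2}N^{-1},
\]
where the absolute constant $c_0$ is small and $C_0$ is large in terms of $c_0$.

\subsection*{Step 1} We show that $\rho$ is strongly expanding on most of its sheets. Let $\rho^\#$ be the norm of its derivative in the spherical metric. With $f$ and $X$ as in \S\ref{S:pf1},
\[
\rho^\#=\frac{(1+|z|^2)\,|f^2+f'|}{|X|^2}\le C(1+|f'|)\qquad\text{for }|z|\le1 .
\]
The other hemisphere is treated by rotation. Lemma \ref{L:weak} gives $A\{\rho^\#>t\}\le C/t$ for all $t>0$. Therefore
\begin{equation}\label{E:expand}
\int_{\{\rho^\#\le s\}}(\rho^\#)^2\,dA\le\int_0^s2t\,A\{\rho^\#>t\}\,dt\le Cs\qquad(s>0).
\end{equation}

\subsection*{Step 2} We choose the circle. Averaging over radii, we find $t\in[\eta/2,3\eta/4]$ such that the circle $\gamma=\partial D(a,t)$ contains no critical value of $\rho$ and
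\[
B(\gamma^{(2\tau)})\le32\tau N/\eta .
\]
Cut $\gamma$ into $J\le C\eta/\tau$ arcs $\gamma_i$ of equal length between $\tau/2$ and $\tau$. Let $z_i$ be their midpoints and put $D_i=D(z_i,2\tau)$. These disks have bounded overlap, so $\sum_iB(D_i)\le C\tau N/\eta$.

We will prove the proposition with $R=\pi N(KJ+1)r\le C\ep^{-9}\eta^{-2}$. If $KJr>1$, then $R/N>\pi$ and $U(a,R/N)=0$. So assume $KJr\le1$.

\subsection*{Step 3} Each $\gamma_i$ has $n-1$ lifts under $\rho$. Call a lift \emph{long} if its length exceeds $r$. We claim that
\begin{equation}\label{E:long}
\#\{\text{long lifts}\}\le\frac{C\tau N}\eta+\frac C{\tau^2r}.
\end{equation}
The components of $\rho^{-1}(D_i)$ of degree at least two have total degree at most $2B(D_i)$. The lifts lying in such components account for the first term. Every other lift is $\varphi(\gamma_i)$ for a univalent branch $\varphi:D_i\to S^2$ of $\rho^{-1}$. For fixed $i$ these branches have disjoint images, so all but at most one satisfy $A(\varphi(D_i))\le1/2$.

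For such a branch, $\varphi^\#$ varies by at most a bounded factor on $D(z_i,\tau)$. To see this, note that $\varphi$ omits a point at distance at least $1$ from $\varphi(z_i)$. Rotate that point to $\infty$ and identify $D_i$ with the unit disk. Then $\varphi$ is holomorphic and $|\varphi(0)|\le C$. Koebe's quarter theorem and the area bound give $|\varphi'(0)|\le C$. By Koebe's distortion theorem, $|\varphi|\le C$ and $|\varphi'|\asymp|\varphi'(0)|$ on the disk of radius $1/2$, as required.

If $\varphi(\gamma_i)$ is long, it follows that $\varphi^\#\ge cr/\tau$ on $D(z_i,\tau)$. Thus $\rho^\#\le C\tau/r$ on $\varphi(D(z_i,\tau))$. The integral of $(\rho^\#)^2$ over this set is $A(D(z_i,\tau))\ge c\tau^2$. By \eqref{E:expand}, there are at most $C/(\tau r)$ such branches for each $i$. Since $J\le C/\tau$ and $r\le1$, this proves \eqref{E:long}.

\subsection*{Step 4} We build the matching. Let $\Omega$ be a component of $\rho^{-1}(D(a,t))$, of degree $m$. Its boundary is a union of disjoint Jordan curves made up of $mJ$ lifts. Each lift borders exactly one component. Call $\Omega$ \emph{good} if $m\le K$, none of its boundary lifts is long, and $A(\Omega)\le1/2$.

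A good component has diameter at most $KJr$. Indeed, its boundary curves have lengths $\ell_k$ with $\sum\ell_k\le KJr\le1$. The $k$th curve, together with one of its two sides, lies in a closed disk of radius $\ell_k/2$. If $\Omega$ is on that side for some $k$, we are done. Otherwise these disks cover $S^2\setminus\Omega$. Their total normalized area is at most $1/16$, which contradicts $A(\Omega)\le1/2$.

If $m>K$, then $m\le(1+\ep)(m-1)$. The components of degree greater than $K$ therefore have total degree at most $(1+\ep)B(D(a,\eta))$. By \eqref{E:long} and the choice of $\tau$ and $r$, the remaining components that are not good have total degree at most
\[
K\Big(1+\frac{C\tau N}\eta+\frac C{\tau^2r}\Big)\le\frac{\ep N}2 .
\]
By Theorem \ref{T:avg}, there is $a'\in D(a,t)$ with $U(a',r)\le C/(\eta^2r)\le\ep N/2$. Each component contains equally many preimages of $a$ and of $a'$. Match these within each good component, and match $Z_0$ with itself. By \eqref{E:W}, this matches $W_a$ with $W_{a'}$ within distance $KJr$, apart from at most $(1+\ep)B(D(a,\eta))+\ep N/2$ points. Composing with the matching of $W_{a'}$ to $Z$ proves the proposition. \qed

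\section{Proof of Theorem \ref{T:fixed}}\label{S:pf3}
Rescale so that $s=1$ and take $p$ monic. By enlarging $C$, we may assume $L\ge2500$. Put $\ep=(\log L)^{-1/2}$. Let $Y$ be any collection of critical points lying in $Z^{(1)}$. By \eqref{E:hall}, we must show that
\begin{equation}\label{E:goal}
\#Y\le\#(Z\cap Y^{(L)})+C\ep N .
\end{equation}
In this section $f=p'/p$, and we use the notation $m_x,f_x,\omega_x$ of \S\ref{S:pf1} with $M=N$. Write $u=\log|f|$ and $u^\pm=\max\{\pm u,0\}$. The first point is that $f$ cannot be very small near a zero of $p$, because its residues are positive.

\begin{Lem}\label{L:lower}
Take $r=10$, and let $x\in10\,\mathbb Z^2$ be such that $D(x,10)$ contains a zero of $p$. Then
\[
\int_{D(x,10)}(u^-)^2\le C\big(m_x+\log(1+\omega_x)\big)^2 .
\]
\end{Lem}

\begin{proof}
Let $q=\prod_{|\xi_j-x|\le40}(z-\xi_j)$, of degree $m=m_x\ge1$. The function $h=qf=q'+qf_x$ is holomorphic in $D(x,40)$. On $D(x,20)$ we have $|q|,|q'|\le C^m$, so
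\[
h_*:=\sup_{D(x,20)}|h|\le C^m(1+|f_x(x)|+\omega_x).
\]
By Chebyshev's theorem, the monic real polynomial $\prod(t-|\xi_j-x|)$ has modulus at least $1$ at some $t\in[10,15]$. Hence $|q|\ge1$ on the circle $|z-x|=t$. This circle encloses a zero of $p$. By the residue theorem, it contains a point $z_0$ with
\[
|h(z_0)|\ge|f(z_0)|\ge1/15 .
\]
Moreover $|f_x(x)|\le|f(z_0)|+|q'(z_0)|+\omega_x$. It follows that $h_*\le C^m(1+\omega_x)|h(z_0)|$.

The function $y=\log(|h|/h_*)$ is subharmonic and nonpositive in $D(x,20)$. Any such function satisfies $\|y\|_{L^2(D(x,10))}\le C|y(z_0)|$ when $|z_0-x|\le15$. This follows from the Riesz decomposition, Harnack's inequality, and the bound $\|G(\cdot,\zeta)\|_{L^2(D(x,10))}\le CG(z_0,\zeta)$ for the Green function of $D(x,20)$. Here $|y(z_0)|\le Cm+\log(1+\omega_x)$. Finally, $u=y+\log h_*-\log|q|\ge y-Cm$.
\end{proof}

\subsection*{Step 1} We construct a positive measure to compare with both sides of \eqref{E:goal}. Set
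\[
\Theta(z)=\sum_j\log^+\frac L{|z-\xi_j|},\qquad \Psi=\log|p|+\Theta=\sum_j\log\max\{|z-\xi_j|,L\}.
\]
The measure $\Delta\Psi/2\pi$ is positive and has mass $N$. The function
\[
v=\max\{\log|p'|+\ep\Psi,\ (1+\ep)\log|p|\}
\]
is subharmonic, so $\nu=\Delta v/2\pi$ is a positive measure. Almost everywhere,
\[
v=\log|p'|+\ep\Psi+(-u-\ep\Theta)^+=\log|p|+\ep\Psi+\max\{u,-\ep\Theta\}.
\]
Let $g_0$ be a cutoff for $Y$ at scale $1$, and let $g$ be a cutoff for $Y^{(1)}$ at scale $L-1$. Then $g_0\le g$, so $\int g_0\,d\nu\le\int g\,d\nu$. Using the first expression for $v$ on the left and the second on the right, we obtain
\begin{equation}\label{E:compare}
\#Y-C\int_{Z^{(2)}}(-u-\ep\Theta)^+\le\#(Z\cap Y^{(L)})+\ep N+\frac1{2\pi}\int\max\{u,-\ep\Theta\}\,\Delta g .
\end{equation}
It remains to bound both integrals by $C\ep N$.

\subsection*{Step 2} The disks $D(x,10)$ in Lemma \ref{L:lower} cover $Z^{(2)}$. On such a disk,
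\[
\Theta\ge m_x\log(L/50)\ge\tfrac12m_x\log L .
\]
For $t>0$ we have $(-u-t)^+\le(u^-)^2/(4t)$. By Lemma \ref{L:lower}, the first integral in \eqref{E:compare} is therefore at most
\[
\frac C{\ep\log L}\sum_x\big(m_x+\log^2(1+\omega_x)\big).
\]
By \eqref{E:near} and Lemma \ref{L:weak}, the sum is at most $CN+CN\int_0^\infty\frac{\log(1+t)}{t(1+t)}\,dt\le CN$. Since $1/(\ep\log L)=\ep$, this is the required bound.

\subsection*{Step 3} We have $|\max\{u,-\ep\Theta\}-u^+|\le\ep\Theta$, while $\int\Theta=\pi NL^2/2$ and $|\Delta g|\le CL^{-2}$. So replacing the maximum by $u^+$ in the second integral costs at most $C\ep N$.

Now use the lattice with $r=L$. At most $CN$ of the functions $g\chi_x$ are nonzero. For each of them compare $u^+$ with $\log^+|f_x|$, which is subharmonic in $D(x,4L)$. The two differ by at most $|f-f_x|$. On $D(x,2L)$ we have $\log^+|f_x|\le\log^+|f_x(x)|+\log(1+\omega_x)$. By Jensen's formula, the Riesz mass of $\log^+|f_x|$ in $D(x,L)$ is thus at most $C\log(1+\omega_x)$. With \eqref{E:near}, this gives
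\[
\int u^+\Delta(g\chi_x)\le Cm_x/L+C\log(1+\omega_x).
\]
Summing over the relevant $x$ and using Lemma \ref{L:weak},
\[
\int u^+\Delta g\le\frac{CN}L+C\int_0^\infty\min\Big\{N,\frac N{Lt}\Big\}\frac{dt}{1+t}\le\frac{CN\log L}L\le C\ep N .
\]
This proves \eqref{E:goal}. \qed

\section{Proof of Theorem \ref{T:random}}
Constants may now depend on the ensemble, but not on $N$, $R$ or $\ep$.

\begin{proof}[Proof of (a)]
Condition on $\xi_2,\dots,\xi_N$. Put $q=\prod_{j\ge2}(z-\xi_j)$ and $F=|q|e^{-NV}$, so that $\xi_1$ has density $F^\beta/\int F^\beta$. For $z\in\C$ consider the entire function
\[
\varphi_z(\zeta)=q\big(z+\zeta/\sqrt N\big)\exp\big(-NV(z)-2\sqrt N\,\partial V(z)\,\zeta\big).
\]
By Taylor's theorem, $|\varphi_z(\zeta)|\asymp F(z+\zeta/\sqrt N)$ for $|\zeta|\le2$. Since $|\varphi_z|^\beta$ is subharmonic,
\[
\sup_{|\zeta|\le1}|\varphi_z(\zeta)|^\beta\le C\int_{|\zeta|\le2}F\big(z+\zeta/\sqrt N\big)^\beta .
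\]
Integrating over $z$ and using $|\varphi_z(0)|=F(z)$, we get $\E\sup_{|\zeta|\le1}|\varphi_{\xi_1}(\zeta)/\varphi_{\xi_1}(0)|^\beta\le C$. By Markov's inequality and Cauchy's estimates, there is $K_1=K_1(\ep)$ with the following property. With probability at least $1-\ep/2$, the polynomial $q$ has no zero in the disk $|z-\xi_1|\le K_1^{-1}N^{-1/2}$, and on that disk
\begin{equation}\label{E:gas}
|q'/q-2N\partial V(\xi_1)|\le K_1\sqrt N .
\end{equation}

The law of $\xi_1$ converges weakly to the equilibrium measure of $V$, which has density $\Delta V/2\pi$ on its support \cite{HM}. This measure gives no mass to $\{\partial V=0\}$, because $\Delta V=0$ almost everywhere on that set. Hence there is $\kappa>0$ such that, for large $N$, we have $|\partial V(\xi_1)|\ge\kappa$ with probability at least $1-\ep/2$.

Suppose both events occur and fix $K\ge K_1$. We have $p'/q=1+(z-\xi_1)q'/q$. Compare this with $2N\partial V(\xi_1)(z-\xi_1)$ on the circle $|z-\xi_1|=K^{-1}N^{-1/2}$. By \eqref{E:gas} and Rouch\'e's theorem, for large $N$ there is exactly one critical point $w$ inside. It satisfies $w-\xi_1=-q(w)/q'(w)$. Now \eqref{E:gas} gives the stated estimate, if $K$ is large in terms of $K_1$ and $\kappa$.
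\end{proof}

\begin{proof}[Proof of (b)]
Put $r=R/N$, which is small for large $N$. Let $\Phi$ map the exterior of $\Gamma$ conformally onto $\{|\zeta|>1\}$, fixing $\infty$. It extends conformally across $\Gamma$. The Faber polynomial $F_j$ is the polynomial part of $\Phi^j$ at $\infty$. The difference $F_j-\Phi^j$ vanishes at $\infty$. By Cauchy's formula on a curve slightly inside $\Gamma$, this difference and its derivative are $O(\theta^j)$ in a fixed neighborhood of $\Gamma$, for some $\theta<1$.

On the unit circle, $\sum b_jF_j\circ\Phi^{-1}$ is thus $\sum b_j\zeta^j$ plus a series of negative powers of size $O(\|b\|_{\ell^2})$. So the weighted $L^2$ norm of $\sum b_jF_j$ is comparable to $\|b\|_{\ell^2}$. The variance $\E|p(z)|^2$ is the squared norm of evaluation at $z$ on polynomials of degree at most $N$, and similarly for $p'$. It follows that on $\Gamma^{(2r)}$,
\[
\E|p|^2\asymp k_0:=\sum_{j=0}^N|\Phi|^{2j},\qquad \E|p'|^2\asymp k_1:=\sum_{j=0}^Nj^2|\Phi|^{2j}.
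\]
The errors $F_j-\Phi^j$ are absorbed because $|\Phi|=e^{O(r)}$ there, so that $k_0,k_1\ge c/r$. The terms of $k_0$ with $j\le1/r$ are comparable in total to those with $1/r<j\le2/r$. Hence $cr^{-2}k_0\le k_1\le N^2k_0$. As $p(z)$ and $p'(z)$ are Gaussian,
\[
\E\,\big|\log|p'/(Np)|\big|\le C\log R\qquad\text{on }\Gamma^{(2r)}.
\]
Apply \eqref{E:hall} and \eqref{E:green} with the roles of zeros and critical points exchanged. All but $Cr^{-2}\int_{\Gamma^{(2r)}}|\log|p'/(Np)||$ of the zeros in $\Gamma^{(r)}$ can be matched within distance $r$. This quantity has expectation at most $C(\log R)/r$.

It remains to count the zeros outside $\Gamma^{(r)}$. Choose $c$ so that the annulus $\{|\log|\Phi||\le cr\}$ lies in $\Gamma^{(r/2)}$, and let $g$ be a cutoff for it at scale $r/2$. Since $\E\log|p|=\frac12\log k_0+O(1)$ on $\Gamma^{(r)}$,
\[
\E\sum_Zg=\frac1{4\pi}\int g\,\Delta\log k_0+O(1/r).
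\]
The positive measure $\Delta\log k_0/4\pi$ gives the annulus mass $I(e^{cr})-I(e^{-cr})$, where $I(t)=\sum_{j\le N}jt^{2j}/\sum_{j\le N}t^{2j}$. We have $I(e^{-cr})\le C/r$ and $I(e^{cr})=N-I(e^{-cr})$. So the expected number of zeros outside $\Gamma^{(r)}$ is at most $C/r=CN/R$.
\end{proof}

\end{document}
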